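\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sQ}{\mathfrak Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\nb}{\nabla}
\newcommand{\Sg}{\Sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Counting bound states on a curved layer]{Counting bound states of the Dirichlet Laplacian on an arbitrary curved layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

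\begin{abstract}
We estimate the number of bound states of the Dirichlet Laplacian on a layer of constant width about a complete surface in $\R^3$. We assume no symmetry and no model at infinity, and the layer need not be thin. First, this number, increased by one, is at least a universal constant times the sum of the first Betti number and the total squared curvature, measured at the scale of the width. Second, for an asymptotically planar surface of positive total Gauss curvature, the eigenvalues accumulate at least as fast as for the circular cone or the radially symmetric generalized paraboloid of the same intrinsic growth. The asymptotic formula of Exner and Lotoreichik is thus the equality case of a general inequality. Third, for surfaces of finite total squared curvature we find the sharp threshold between finite and infinite discrete spectrum.
\end{abstract}

\maketitle

\section{Introduction}

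\subsection{State of the art and motivation}
Bending a layer of constant width can create eigenvalues of the Dirichlet Laplacian below the essential spectrum. Duclos, Exner and Krej\v ci\v r\'\i k~\cite{DEK01} and Carron, Exner and Krej\v ci\v r\'\i k~\cite{CEK04} proved that this happens for non-planar, asymptotically planar surfaces of non-positive total Gauss curvature. For positive total Gauss curvature, the criteria in \cite{CEK04,DEK01,LL07,LR12} need an additional hypothesis, such as thinness, rotational symmetry, convexity, or conditions on the mean curvature and its gradient; see also \cite[Chap.~4]{EK15}.

These criteria produce one eigenvalue, or infinitely many in the symmetric case. The eigenvalues have been counted for special geometries, in which the variables separate at infinity. They accumulate at a logarithmic rate for conical layers \cite{DOR15,OP18}, and Exner and Lotoreichik~\cite{EL18} found a power law for radially symmetric generalized parabolic layers. The latter authors also point out that a general picture is missing.

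This paper addresses the counting problem for general surfaces. We ask how many bound states a given geometry forces, how slowly they can accumulate, and when their number is finite.

\subsection{Geometric setting}
Let $\Sg$ be a smooth, connected, oriented, complete, non-compact surface without boundary, immersed in $\R^3$. We denote its Gauss map by $\nu$, its shape operator by $A=d\nu$ and its principal curvatures by $\kappa_1,\kappa_2$. We put
\[
H=\kappa_1+\kappa_2,\qquad K=\kappa_1\kappa_2,\qquad |A|^2=\kappa_1^2+\kappa_2^2 .
\]
The surface is \emph{asymptotically planar} if $|A|\to0$ at infinity. If $K$ is integrable, we write $\cK=\int_\Sg K$; then $\cK\le2\pi$ by the Cohn-Vossen inequality. The first Betti number of $\Sg$ is $b_1\in[0,\infty]$. Let $d$ be the intrinsic distance from a fixed point, let $B_r=\{d<r\}$, and let $|B_r|$ and $L(r)$ be the area of $B_r$ and the length of $\{d=r\}$.

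The half-width $a>0$ is subject only to the usual condition
\begin{equation}\label{eq:width}
\varkappa:=a\max\{\|\kappa_1\|_\infty,\|\kappa_2\|_\infty\}<1 .
\end{equation}
The \emph{layer} is $\cP=\Sg\times(-a,a)$ with the Euclidean metric pulled back by $(x,u)\mapsto x+u\nu(x)$. It is a domain of $\R^3$ when this map is injective, which we do not need to assume.

Since no bound on $\nb A$ is imposed, we measure curvature after smoothing. For $\ell>0$ let $n_\ell\colon\Sg\to\R^3$ be the unique bounded solution of $n_\ell-\ell^2\Delta n_\ell=\nu$, where $\Delta$ is the Laplace--Beltrami operator. Set
\[
e_\ell:=|\nb n_\ell|^2+\ell^{-2}|n_\ell-\nu|^2,\qquad \cT(U):=\int_U e_{a/2}\quad(U\subset\Sg).
\]
We call $\cT$ the \emph{total squared curvature at the scale of the width}. Appendix~\ref{app} shows that, with a universal constant $C$,
\begin{equation}\label{eq:compare}
\cT(\Sg)\le\int_\Sg|A|^2,\qquad
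\int_{B_r}|A|^2\le C\Big(\cT(B_{r+a})+a^2\int_{B_{r+a}}|\nb H|^2\Big).
\end{equation}

\subsection{Definition of the operator}
The Dirichlet Laplacian $\mathsf H$ is the self-adjoint operator in $L^2(\cP)$ given by the form $\|\nb\psi\|^2$ on $H^1_0(\cP)$. Put $E_\infty=(\pi/2a)^2$. If $\Sg$ is asymptotically planar, then $\sigma_{\rm ess}(\mathsf H)=[E_\infty,\infty)$; see~\cite{KL14}.

\subsection{Notation and the main results}
For $E\ge0$ let $\cN(E)$ be the dimension of the spectral subspace of $\mathsf H$ for $(-\infty,E_\infty-E)$. The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. Thus $\cN(E)$ is the index of
\[
\sQ_E[\psi]:=\|\nb\psi\|^2-(E_\infty-E)\|\psi\|^2 .
\]
For an asymptotically planar surface, $\cN(0)$ is the number of discrete eigenvalues, counted with multiplicity.

The first result requires nothing beyond~\eqref{eq:width}.

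\begin{thm}\label{thm:count}
There are a universal constant $C$ and a constant $C_\varkappa$, depending only on $\varkappa$, with the following properties.
\begin{enumerate}
\item[(i)] $b_1+\cT(\Sg)\le C\big(1+\cN(0)\big)$. In particular, $\cN(0)=\infty$ unless $b_1$ and $\cT(\Sg)$ are both finite.
\item[(ii)] If $b_1<\infty$, there is $r_0$ such that, for all $r\ge r_0$ and $E\ge0$,
\[
b_1+\cT(B_r)\le C\big(1+\cN(E)+E\,|B_{2r}|\big).
\]
\item[(iii)] For all $E>0$,
\[
\cN(E)\le C_\varkappa\big(1+|\ln(a^2E)|\big)\int_{\{|A|^2>E/C_\varkappa\}}|A|^2 .
\]
\end{enumerate}
\end{thm}

\begin{remark}
Linear growth in (i) is optimal. For a plane with $j$ distant copies of a fixed handle we have $b_1=2j$, and Neumann bracketing gives $\cN(0)=O(j)$.

Parts (ii) and (iii) determine the accumulation exponent from coarse data. Suppose that $b_1<\infty$ and that, at infinity, $|B_r|\asymp r^p$, $|A|\asymp d^{-q}$ and $|\nb H|=o(|A|)$, where $p>2q>0$. Use \eqref{eq:compare} and take for $r$ a small multiple of $E^{-1/(2q)}$. This gives
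\[
E^{1-p/(2q)}\lesssim\cN(E)\lesssim E^{1-p/(2q)}|\ln E|\qquad(E\searrow0).
\]
\end{remark}

The second result gives the slowest possible accumulation, with the exact constant, in terms of intrinsic quantities.

\begin{thm}\label{thm:rate}
Let $\Sg$ be asymptotically planar, with $K$ integrable and $\cK>0$.
\begin{enumerate}
\item[(i)] If $\cK=2\pi(1-\sin\vartheta)$ with $\vartheta\in(0,\frac\pi2)$, then
\[
\liminf_{E\searrow0}\frac{\cN(E)}{|\ln E|}\ge\frac{\cot\vartheta}{4\pi}.
\]
\item[(ii)] If $\cK=2\pi$, then $\cN(E)/|\ln E|\to\infty$ as $E\searrow0$. Suppose in addition that $L(r)\le(2\pi+o(1))(r/k)^{1/\alpha}$ for almost all large $r$, where $k>0$ and $\alpha>1$. Then
\[
\liminf_{E\searrow0}E^{\frac{\alpha-1}2}\cN(E)\ge\frac1{2\pi}\frac{\alpha k}{2^\alpha}\,\mathsf B\Big(\frac32,\frac{\alpha-1}2\Big),
\]
where $\mathsf B$ is the beta function.
\end{enumerate}
\end{thm}

\begin{remark}
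The right-hand sides are the exact asymptotic constants for the circular cone of half-aperture $\vartheta$~\cite{DOR15} and for the surface $x_3=k(x_1^2+x_2^2)^{\alpha/2}$~\cite{EL18}. For exact cones, the extremal role of the circular one was observed in~\cite{OP18}. The theorem covers the whole class $\cK>0$, which was singled out as the open case in \cite{CEK04,DEK01}.
\end{remark}

By Theorem~\ref{thm:count}\,(i) and \eqref{eq:compare}, a surface with $\nb H\in L^2$ and $\int_\Sg|A|^2=\infty$ has $\cN(0)=\infty$. We turn to the case $\int_\Sg|A|^2<\infty$. By Huber~\cite{Hub57} and M\"uller and \v Sver\'ak \cite[Sec.~4.2]{MS95}, $\Sg$ then has finitely many ends $\Sg_j$. Each is conformal to $\{|z|\ge1\}$, with metric
\begin{equation}\label{eq:ends}
(c_j+o(1))\,|z|^{2m_j-2}|dz|^2\quad(z\to\infty),\qquad c_j>0,\quad m_j\in\{1,2,\dots\}.
\end{equation}
The multiplicity $m_j$ is the limit of $|\Sg_j\cap B_r|/(\pi r^2)$. Let $\tau_j^-$ and $\tau_j^+$ be the lower and the upper limit of
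\[
\ln r\int_{\Sg_j\setminus B_r}|A|^2\qquad\text{as }r\to\infty .
\]

\begin{thm}\label{thm:finite}
Let $\Sg$ be asymptotically planar with $\int_\Sg|A|^2<\infty$.
\begin{enumerate}
\item[(i)] There is a universal constant $C_0$ such that $\cN(0)<\infty$ if, for all $j$, $\tau_j^+$ is finite and $\tau_j^++C_0m_j(\tau_j^+-\tau_j^-)<2\pi m_j$.
\item[(ii)] Assume that $\int_{\Sg\setminus B_r}|\nb H|^2=o(1/\ln r)$. Then $\cN(0)=\infty$ if, for some $j$, either $\tau_j^->2\pi m_j$ or $\tau_j^+>8\pi m_j$.
\end{enumerate}
\end{thm}

\begin{remark}
When the limits $\tau_j$ exist, the threshold is exactly $\tau_j=2\pi m_j$. For example, a smooth graph given by $x_3=c|x|/\ln|x|$ for large $x\in\R^2$ has $m=1$ and $\tau=2\pi c^2$. Its layer has finitely many bound states if $|c|<1$ and infinitely many if $|c|>1$. In particular, the inequality of Theorem~\ref{thm:count}\,(i) cannot be reversed.
\end{remark}

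All our lower bounds use trial functions $\cos(\frac{\pi u}{2a})(1-u\eta(x))\vp(x)$. The choice $\eta=H/2$ goes back to~\cite{DEK01} and requires control of $\nb H$. For Theorems~\ref{thm:count} and~\ref{thm:rate} we take instead a multiple of the tangential divergence of $n_\ell$. The Codazzi equation then turns the energy gain into $\int e_\ell\vp^2$.

For Theorem~\ref{thm:count} we must next bound from below the index of a Schr\"odinger operator on $\Sg$ whose potential changes sign. Estimates of this type originate with Korevaar~\cite{Kor93} and Grigor'yan, Netrusov and Yau~\cite{GNY04}. See \cite{Has11} for additive dependence on the genus and \cite{GNS16} for signed potentials. We need both features, together with a small coefficient of the genus, and obtain them by constructing an adapted conformal metric. The topological part of the theorem is a counterpart for layers of the genus--index inequalities for closed minimal surfaces due to Song~\cite{Son19} and Caniato~\cite{Can26}. Those results are not used here.

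Theorem~\ref{thm:rate} rests on the isoperimetric inequality on the sphere, applied to the smoothed Gauss image of geodesic balls. The observation that the Gauss image of a large circle cannot be short is due to White~\cite{Wh87} and was applied to layers in~\cite{LR12}. In Theorem~\ref{thm:finite} we split off the radial part of a function, as Solomyak~\cite{Sol94} does for planar Schr\"odinger operators, and arrive at Hille's oscillation criterion.

\section{Preliminaries}
We recall two inequalities for geodesic balls in Subsection~\ref{ssec:balls} and an isoperimetric inequality in Subsection~\ref{ssec:iso}. Subsection~\ref{ssec:gauss} lists the properties of $n_\ell$.

Our statements are invariant under scaling, so \emph{from now on $a=1$}. Scalar functions are real-valued, and $\Lip_0$ denotes Lipschitz functions of compact support.

\subsection{Geodesic balls}\label{ssec:balls}
The following facts hold on any complete, connected, non-compact, oriented Riemannian surface. For almost every $r$, the ball $B_r$ is bounded by finitely many piecewise smooth closed curves, and the Fiala--Hartman inequality gives
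\begin{equation}\label{eq:fiala}
L(r)\le\int_0^r\Big(2\pi-\int_{B_s}K\Big)ds ;
\end{equation}
see \cite[Chap.~4]{SST03} and \cite[Sec.~2]{BC14}. Moreover, the function $\vp_r:=(1-d/r)_+^8$ satisfies
\begin{equation}\label{eq:pog}
\frac{15}4\int|\nb\vp_r|^2+\int K\vp_r^2\le2\pi\big(1-b(r)\big),
\end{equation}
where $b(r)\ge0$ and $\liminf_{r\to\infty}b(r)\ge b_1$, the case $b_1=\infty$ included. This follows from \cite[Lemmas~2.1 and~2.3]{BC14} for $\xi(t)=(1-t/r)^8$, for which $(\xi^2)''=\frac{15}4\xi'^2$. The method is due to Pogorelov, Colding and Minicozzi, and Castillon.

\subsection{Maps into the sphere}\label{ssec:iso}
Let $\Pi$ be the $4\pi$-periodic function equal to $\sqrt{s(4\pi-s)}$ for $s\in[0,4\pi]$.

\begin{lem}\label{lem:iso}
Let $\Omega$ be a compact oriented surface with piecewise smooth boundary, and let $v\colon\Omega\to\dS^2$ be smooth, with Jacobian $K_v$. Then the length of $v|_{\partial\Omega}$ is at least $\Pi(\int_\Omega K_v)$.
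\end{lem}

\begin{proof}
The degree of $v$ is an integer-valued function $\deg\in BV(\dS^2)$. Its integral is $\int_\Omega K_v$, and its total variation is at most the length in question. By the coarea formula and the isoperimetric inequality on $\dS^2$, the variation is at least
\[
\sum_{j\ge1}\Pi(|\{\deg\ge j\}|)+\sum_{j\ge1}\Pi(|\{\deg\le-j\}|).
\]
Now $\Pi$ is a concave increasing function of the distance to $4\pi\mathbb Z$, so it is even and subadditive. Hence the sum is at least $\Pi(\int\deg)$.
\end{proof}

\subsection{The smoothed Gauss map}\label{ssec:gauss}
Write $n=n_\ell$, $e=e_\ell$ and $w=n-\nu$. Let $\Theta\colon T\Sg\to T\Sg$ be the tangential part of $dn$, and put $\dv n:=\tr\Theta$. For $\vp\in\Lip_0(\Sg)$ we abbreviate
\[
D:=\int|\nb\vp|^2,\qquad I:=\int e\,\vp^2 .
\]
The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item[(i)] We have $|n|\le1$, and $|\nb n|$ is bounded by a constant depending only on $\ell$. If $\Sg$ is asymptotically planar, then $w$ and $\nb n$ tend to zero at infinity.
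\item[(ii)] If $|\kappa_1|,|\kappa_2|\le\kappa$, $|w|\le\delta$ and $|\nb n|\le\delta_1$ on the support of $\vp$, then
\begin{align}
\Big|\int(H\dv n-2K)\vp^2-I\Big|&\le2\kappa^2\ell^2I+(4\kappa^2\ell^2+2\kappa\ell+2\delta)\sqrt{ID},\label{eq:gain}\\
\int|\nb\dv n|^2\vp^2&\le(16\ell^{-2}+10\kappa^2)I+24\delta_1^2D.\label{eq:cost}
\end{align}
\end{enumerate}
\end{lem}

\section{Localization lemma}
This section is intrinsic. Let $\Omega$ be the interior of a compact, connected, oriented Riemannian surface of genus $\gamma$ with non-empty smooth boundary. Let $V\in L^\infty(\Omega)$, and let $N<\infty$ be the index of
\[
\fq[\vp]=\int_\Omega\big(|\nb\vp|^2-V\vp^2\big),\qquad\vp\in\Lip_0(\Omega).
\]
Cap the boundary circles and add two handles to one cap. This embeds $\Omega$ in a closed surface $S$ of genus $\gamma+2$. Extend the metric to $S$, and let $g_0$ be the conformal metric of curvature $-1$.

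Call an open set $U\subset S$ \emph{binding} if $\fq[\vp]<0$ for some $\vp\in\Lip_0(U\cap\Omega)$. Open supersets of binding sets are binding, and a family of disjoint binding sets has at most $N$ members. Every binding set has $g_0$-area at least some $s_0>0$. Indeed, for $\vp\in\Lip_0(U\cap\Omega)$ the H\"older and Sobolev inequalities give $\int V\vp^2\le C_{\Omega,V}|U|_{g_0}^{1/2}\int|\nb\vp|^2$.

\begin{lem}\label{lem:metric}
For every $R>0$ there is a smooth metric $h$ on $S$, conformal to $g_0$, such that $K_h\ge-1$, no $h$-ball of radius $R$ is binding, and
\[
|S|_h\le4\pi(\gamma+1)+C_RN,
\]
where $C_R$ depends only on $R$.
\end{lem}

\begin{proof}
If $N=0$, take $h=g_0$. Otherwise $S$ is binding. Put $R'=R+3$ and $C_R=2^{17}\pi\cosh(6R')$, and fix $\Lambda>C_RN/s_0$.

\smallskip\noindent\emph{Step 1: a fixed point.}
Let $\mathcal C=\{v\in C(S)\colon0\le2v\le\ln(1+\Lambda)\}$ and $h_v=e^{2v}g_0$. Define $\rho_v(x)$ as the infimum of the radii of the binding open $h_v$-balls that contain $x$. This is a variant of the stability radius used in~\cite{Son19}. Since supersets of binding sets are binding, $\rho_v$ is $1$-Lipschitz for $h_v$, and $\rho_{v'}\le\exp(\|v-v'\|_\infty)\rho_v$. Thus $v\mapsto\rho_v$ is continuous in the supremum norm.

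Let $\mathsf M$ denote averaging against a smooth probability kernel supported within $g_0$-distance less than $(1+\Lambda)^{-1/2}$, hence within $h_v$-distance less than $1$. Set
\[
F_v:=\Lambda\,\mathsf M\big(\min\{1,(R+2-\rho_v)_+\}\big).
\]
Then $F_v$ is smooth, $0\le F_v\le\Lambda$, and
\begin{equation}\label{eq:F}
F_v=\Lambda\ \text{ on }\{\rho_v\le R\},\qquad F_v=0\ \text{ on }\{\rho_v\ge R'\}.
\end{equation}
The constants $0$ and $\frac12\ln(1+\Lambda)$ are a subsolution and a supersolution of
\[
-\Delta_{g_0}\tilde v-1+e^{2\tilde v}=F_v .
\]
So this equation has a unique solution $\tilde v\in\mathcal C$, which is smooth. The map $v\mapsto\tilde v$ is continuous by the maximum principle, and has precompact image by elliptic estimates. Schauder's theorem gives a fixed point $v$. For $h=h_v$ the equation says that
\[
\mu:=(K_h+1)\,dA_h=F_v\,dA_{g_0}\ge0 .
\]

\noindent\emph{Step 2: the mass of $\mu$.}
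Apply \eqref{eq:pog} with $r=6R'$ on the universal cover of $(S,h)$. Since $K_h\ge-1$, volume comparison yields
\[
\int(K_h+1)\vp_r^2\le2\pi+|B_r|\le2\pi\cosh(6R').
\]
We have $\vp_r^2\ge2^{-16}$ on $B_{3R'}$. Hence every ball of radius $3R'$ in $(S,h)$ has $\mu$-measure at most $C_R$.

Choose a maximal disjoint family of binding balls of radius $R'$. It has at most $N$ members. By \eqref{eq:F}, every point where $F_v>0$ lies in a binding ball of radius $R'$, and this ball meets a member of the family. So the tripled balls cover $\{F_v>0\}$, and $\mu(S)\le C_RN$.

\smallskip\noindent\emph{Step 3: conclusion.}
The Gauss--Bonnet theorem gives $|S|_h=4\pi(\gamma+1)+\mu(S)$. If a ball of radius $R$ were binding, then $F_v=\Lambda$ on it by \eqref{eq:F}. This would give $\mu(S)\ge\Lambda s_0>C_RN$, a contradiction.
\end{proof}

\begin{prop}\label{prop:index}
For every $\lambda>\frac14$ there is $C_\lambda$, depending only on $\lambda$, such that
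\[
-\fq[\vp]\le4\pi\lambda(\gamma+1)+C_\lambda N\qquad\text{for all }\vp\in\Lip_0(\Omega)\text{ with }|\vp|\le1 .
\]
\end{prop}

\begin{proof}
The first Dirichlet eigenvalue of a hyperbolic disc tends to $\frac14$ as its radius grows. Choose $R$ so that this eigenvalue is $\lambda$ for the radius $R-1$. Let $\xi\ge0$ be the radial eigenfunction, extended by zero. Thus $\xi'\le0$ and $\xi''+\xi'\coth r+\lambda\xi=0$ on $(0,R-1)$. Take $h$ from Lemma~\ref{lem:metric}; in this proof, $dy$ is its area element.

We use Cheng's comparison argument~\cite{Ch75}. Along a minimizing geodesic from $x$, the polar area density $j$ satisfies $j'/j\le\coth r$. Integrate by parts up to the cut point or to $R-1$, whichever comes first. The boundary term $\xi\xi'j$ is non-positive, so $\int\xi'^2j\le\lambda\int\xi^2j$. Therefore
\[
\int_S\xi'(d_h(x,y))^2\,dy\le\lambda Z(x),\qquad Z(x):=\int_S\xi(d_h(x,y))^2\,dy .
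\]
The Lipschitz functions $\Phi_y(x)=Z(x)^{-1/2}\xi(d_h(x,y))$ satisfy $\int\Phi_y^2\,dy=1$, and hence $\int\Phi_y\nb\Phi_y\,dy=0$. It follows that, almost everywhere,
\[
|\nb Z^{1/2}|_h^2+Z\int|\nb\Phi_y|_h^2\,dy=\int|\nb(Z^{1/2}\Phi_y)|_h^2\,dy\le\lambda Z .
\]
Each $\vp\Phi_y$ has compact support in a non-binding ball. By conformal invariance of the Dirichlet integral,
\[
0\le\int\fq[\vp\Phi_y]\,dy=\fq[\vp]+\int_S\vp^2\int|\nb\Phi_y|_h^2\,dy\,dA_h\le\fq[\vp]+\lambda|S|_h .
\]
The area bound of Lemma~\ref{lem:metric} completes the proof.
\end{proof}

\section{Reduction to the surface}
The volume element of $\cP$ is $J\,d\Sg\,du$, where $J=\det(1+uA)=1+uH+u^2K$. Let $\chi(u)=\cos(\pi u/2)$. Then
\[
\int_{-1}^1\chi^2\,du=1,\qquad\int_{-1}^1u\chi^2\,du=0,\qquad\sigma:=\int_{-1}^1u^2\chi^2\,du=\frac13-\frac2{\pi^2}<\frac14 .
\]
Let $\psi=\chi f$ with $f\in\Lip_0(\Sg\times[-1,1])$, so that $\psi\in H^1_0(\cP)$. We have $\psi_u^2-E_\infty\psi^2=\chi^2f_u^2+(\chi\chi'f^2)_u$. Two integrations by parts in $u$ give
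\begin{equation}\label{eq:form}
\sQ_E[\psi]=\int_\Sg\int_{-1}^1\chi^2\Big(J|(1+uA)^{-1}\nb f|^2+Jf_u^2+J_uff_u+Kf^2+EJf^2\Big)du\,d\Sg,
\end{equation}
where $\nb$ is the gradient on $\Sg$. No integration by parts along $\Sg$ was used, so the identity also holds over any part of $\Sg$.

\begin{lem}\label{lem:trial}
Let $\eta\in C^\infty(\Sg)$, $\vp\in\Lip_0(\Sg)$, $\psi=\chi(u)(1-u\eta)\vp$ and $E\ge0$.
\begin{enumerate}
\item[(i)] If $|\eta|\le\frac1{20}$, then
\[
\sQ_E[\psi]\le\fq_{\eta,E}[\vp]:=\frac72\int|\nb\vp|^2+\int\big(K-H\eta+2\eta^2+63|\nb\eta|^2+2E\big)\vp^2 .
\]
In particular, the index of $\fq_{\eta,E}$ is at most $\cN(E)$.
\item[(ii)] For $\eps>0$ there are $\delta,C_\eps>0$, depending only on $\eps$, such that if $|A|,|\eta|\le\delta$ on the support of $\vp$, then
\[
\sQ_E[\psi]\le(1+\eps)\int\big(|\nb\vp|^2+E\vp^2\big)+\int\big(K-H\eta+(1+\eps)\eta^2+C_\eps|\nb\eta|^2\big)\vp^2 .
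\]
\end{enumerate}
\end{lem}

\begin{proof}
For $f=(1-u\eta)\vp$, direct integration gives
\[
\int_{-1}^1\chi^2\big(Jf_u^2+J_uff_u+Kf^2\big)du=\big(K-H\eta+(1+4\sigma K)\eta^2\big)\vp^2 .
\]
Also $\int\chi^2Jf^2\,du\le(1+|\eta|)^2(1+\sigma K)\vp^2$ and, for any $s>0$,
\[
|\nb f|^2\le(1+s)(1+|\eta|)^2|\nb\vp|^2+(1+s^{-1})|\nb\eta|^2\vp^2 .
\]
The eigenvalues of $J(1+uA)^{-2}$ are $\frac{1+u\kappa_1}{1+u\kappa_2}$ and its inverse. They are close to $1$ when $|A|$ is small, so $s=\eps/2$ gives (ii). In general they are at most $\frac{1+|u|}{1-|u|}$, and
\[
\int_{-1}^1\chi^2\frac{1+|u|}{1-|u|}\,du=4\int_0^1\frac{\sin^2(\pi t/2)}t\,dt-1\le2\pi\int_0^1\sin\frac{\pi t}2\,dt-1=3 .
\]
Since $3(21/20)^3<\frac72$, the choice $s=\frac1{20}$ gives the inequality in (i). The bound on the index follows because $\vp\mapsto\psi$ is linear and injective.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}

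\subsection{The lower bounds}
Suppose first that $b_1=\infty$ and $\cN(0)<\infty$. Then $\fq_{0,0}$ has finite index, so it is non-negative on functions supported outside some compact set. Let $\zeta$ be smooth, zero near that set, and equal to one outside a larger compact set. By \eqref{eq:pog},
\[
0\le\fq_{0,0}[\zeta\vp_r]=\fq_{0,0}[\vp_r]+O(1)\to-\infty\qquad(r\to\infty).
\]
This contradiction proves (i) for $b_1=\infty$.

Now let $b_1<\infty$. In this subsection $C$ denotes universal constants. Take $\ell=\frac12$ and $\eta=\theta\dv n$, where $\theta>0$ is a small universal constant. By Lemma~\ref{lem:gauss}\,(i) we may assume that $|\eta|\le\frac1{20}$. Lemma~\ref{lem:gauss}\,(ii) with $\kappa=1$ and $\delta=2$ gives
\begin{gather*}
\int(H\dv n-2K)\vp^2\ge\frac I2-6\sqrt{ID}\ge\frac I4-36D,\\
\int\big(2\eta^2+63|\nb\eta|^2\big)\vp^2\le C\theta^2(I+D).
\end{gather*}
Consequently,
\[
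\fq_{\eta,E}[\vp]\le\Big(\frac72+36\theta+C\theta^2\Big)D+(1-2\theta)\int K\vp^2-\Big(\frac\theta4-C\theta^2\Big)I+2E\int\vp^2 .
\]
Fix $\theta\le\frac1{40}$ so small that $\frac72+36\theta+C\theta^2\le\frac{15}4(1-2\theta)$ and $C\theta\le\frac18$. Choose $r_0$ such that $b(2r)\ge b_1-1$ for $r\ge r_0$. Since $\vp_{2r}^2\ge2^{-16}$ on $B_r$, inequality \eqref{eq:pog} yields
\begin{equation}\label{eq:neg}
-\fq_{\eta,E}[\vp_{2r}]\ge\frac{19}{20}\,2\pi b_1-4\pi+2^{-19}\theta\,\cT(B_r)-2E|B_{2r}| .
\end{equation}

Let $\Omega\subset\Sg$ be a smooth, connected, relatively compact domain containing $\overline{B_{2r}}$. Its genus satisfies $2\gamma\le b_1$. Apply Proposition~\ref{prop:index} to the form $\frac27\fq_{\eta,E}$ on $\Omega$, with $\lambda=\frac9{35}>\frac14$. By Lemma~\ref{lem:trial}\,(i),
\[
-\fq_{\eta,E}[\vp_{2r}]\le\frac9{10}\,2\pi b_1+C\big(1+\cN(E)\big).
\]
Comparison with \eqref{eq:neg} proves (ii). Taking $E=0$ and $r\to\infty$ proves (i).

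\subsection{The upper bound}
Here the constants may depend on $\varkappa$. We have $J\ge(1-\varkappa)^2$, $|J_u|\le C|A|$ and $|K|\le|A|^2$. So for $\psi=\chi f\in C_0^\infty(\cP)$, identity \eqref{eq:form} gives
\[
\sQ_E[\psi]\ge c\int_\Sg\int_{-1}^1\chi^2\big(|\nb f|^2+f_u^2+(E-C|A|^2)f^2\big)du\,d\Sg .
\]
The variables separate on the right. The transverse eigenvalues are $(j^2-1)E_\infty$ with $j\ge1$. Since $|A|^2\le2$, only boundedly many of them contribute to the index. Put
\[
\mathsf S=-\Delta+H^2,\qquad C'=C+2,\qquad U=(C'|A|^2-E/2)_+\le2C' .
\]
Then $\cN(E)$ is at most a constant times the index of $\mathsf S+E/2-U$.

The Michael--Simon inequality~\cite{MS73} states that $\|\vp\|_2\le C\int(|\nb\vp|+|H\vp|)$. Applying it to $\vp^2$ and using $\|\vp\|_2^3\le\|\vp\|_1\|\vp\|_4^2$, we get the Nash inequality $\|\vp\|_2^2\le C\|\vp\|_1\|\mathsf S^{1/2}\vp\|_2$. Hence the heat kernel of $\mathsf S$ is bounded by $C/t$; see \cite[Sec.~2.4]{Dav89}. With $t_0=1/(4C')$,
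\[
U^{1/2}(\mathsf S+E/2)^{-1}U^{1/2}\le\frac12+\int_{t_0}^\infty U^{1/2}e^{-t(\mathsf S+E/2)}U^{1/2}\,dt .
\]
By the Birman--Schwinger principle, the index is at most twice the trace of the last integral. This trace is at most $C(1+|\ln E|)\int U$, which proves (iii).\qed

\section{Proof of Theorem~\ref{thm:rate}}
Put $\omega:=\frac12\Pi(\cK)>0$. We reduce the problem to one dimension.

\begin{prop}\label{prop:1d}
For every $\omega_1\in(0,\omega)$ there is $r_0$ with the following property. Let $\Lambda$ be a positive continuous function with $\Lambda\ge L$ almost everywhere on $(r_1,\infty)$, where $r_1\ge r_0$. Then, for all $E\ge0$, $\cN(E)$ is at least the index of
\begin{equation}\label{eq:1d}
\int\Big(\Lambda\xi'^2+E\Lambda\xi^2-\frac{\omega_1^2}\Lambda\xi^2\Big)dr,\qquad\xi\in\Lip_0(r_1,\infty).
\end{equation}
\end{prop}

\begin{proof}
Fix a small $\eps>0$. Take $C_\eps$ from Lemma~\ref{lem:trial}\,(ii), and fix $\ell$ with $16C_\eps\ell^{-2}\le\eps$. We use $\vp=\xi(d)$ and $\eta=\frac12\dv n$. Below, $o(1)$ denotes quantities that tend to zero as $r_0\to\infty$, uniformly in $\xi$ and in almost every $r>r_0$. By Lemma~\ref{lem:gauss}\,(i), the functions $|A|$, $|w|$ and $|\nb n|$ are $o(1)$ outside $B_{r_0}$.

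\smallskip\noindent\emph{Step 1: the smoothed Gauss image of a circle.}
Let $\zeta\colon\Sg\to[0,1]$ be smooth, zero where $|w|\ge\frac12$, and equal to one outside a compact set. Put
\[
v_s=\frac{\nu+s\zeta w}{|\nu+s\zeta w|},\qquad0\le s\le1 .
\]
The Jacobian of $v_0$ is $K$; let $\widehat K$ be that of $v_1$. Far out we have $v_1=n/|n|$. Define
\[
G(r)=\int_{B_r}K,\qquad\widehat G(r)=\int_{B_r}\widehat K,\qquad y(r)=\int_{\{d=r\}}\sqrt e .
\]
By Stokes' theorem on $B_r\times[0,1]$, the difference $|\widehat G(r)-G(r)|$ is at most the area swept out by $v_s(\partial B_r)$. As $|w|\le\ell\sqrt e$, this gives
\[
|\widehat G(r)-G(r)|\le C\int_{\partial B_r}|w|\big(|A|+|\nb n|\big)\le o(1)\,y(r).
\]
Lemma~\ref{lem:iso} shows that $\Pi(\widehat G(r))\le(1+o(1))y(r)$. Along any sequence $r\to\infty$ on which $y$ is bounded, we have $\widehat G(r)\to\cK$. Therefore
\begin{equation}\label{eq:y}
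y(r)\ge2\omega-o(1).
\end{equation}

\noindent\emph{Step 2: the Jacobians are negligible.}
By \eqref{eq:y} and Step~1, $|G-\cK|+|\widehat G-\cK|\le o(1)\,y$. The coarea formula gives
\[
\Big|\int\widehat K\vp^2\Big|=\Big|\int(\widehat G-\cK)(\xi^2)'\,dr\Big|\le o(1)\int\sqrt e\,|\vp||\nb\vp|\le o(1)(I+D).
\]
The same estimate holds for $\int K\vp^2$.

\smallskip\noindent\emph{Step 3: the energy.}
Every real $2\times2$ matrix satisfies $(\tr\Theta)^2\le|\Theta|^2+2\det\Theta$. In a positive orthonormal frame outside $B_{r_0}$,
\[
\det\Theta=\nu\cdot(\partial_1n\times\partial_2n),\qquad\widehat K=|n|^{-3}\,n\cdot(\partial_1n\times\partial_2n).
\]
So $\det\Theta=\widehat K+o(1)e$. With Step~2, \eqref{eq:gain} and \eqref{eq:cost}, we obtain, up to errors $o(1)(I+D)$,
\[
\int\eta^2\vp^2\le\frac I4,\qquad\int H\eta\,\vp^2=\frac I2,\qquad C_\eps\int|\nb\eta|^2\vp^2\le\frac{\eps I}4 .
\]
For large $r_0$, Lemma~\ref{lem:trial}\,(ii) now yields
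\[
\sQ_E[\psi]\le(1+2\eps)\int(\xi'^2+E\xi^2)L\,dr-\frac{1-3\eps}4\,I .
\]
By the Cauchy--Schwarz inequality on each circle and \eqref{eq:y},
\[
I\ge\int\frac{y^2}L\,\xi^2\,dr\ge\big(4\omega^2-o(1)\big)\int\frac{\xi^2}L\,dr .
\]
If $\eps$ was chosen small enough, $\sQ_E[\psi]$ is thus at most $1+2\eps$ times \eqref{eq:1d}. The map $\xi\mapsto\psi$ is linear and injective, so the claim follows.
\end{proof}

\subsection{Logarithmic accumulation}
By \eqref{eq:fiala}, we may take $\Lambda=\beta r$ with any $\beta>2\pi-\cK$, if $r_1$ is large. In the variable $t=\beta^{-1}\ln r$, the form \eqref{eq:1d} becomes
\[
\int\big(\xi_t^2-(\omega_1^2-E\beta^2r^2)\xi^2\big)dt .
\]
Restricting it to $r_1<r<\delta E^{-1/2}$ with a small $\delta>0$ gives
\[
\cN(E)\ge\frac{(\omega_1^2-\beta^2\delta^2)^{1/2}}{2\pi\beta}\,|\ln E|-O(1).
\]
Divide by $|\ln E|$ and let $E\to0$. Then let $\delta\to0$, $\omega_1\to\omega$ and $\beta\to2\pi-\cK$. Since $\omega=\pi\cos\vartheta$ and $2\pi-\cK=2\pi\sin\vartheta$, this proves (i). For $\cK=2\pi$ it proves the first claim of (ii).

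\subsection{Power-like accumulation}
Now $\omega=\pi$, and we may take $\Lambda=\beta r^{1/\alpha}$ with any $\beta>2\pi k^{-1/\alpha}$. Put $R=(\omega_1/(\beta\sqrt E))^\alpha$ and fix $0<s_0<\dots<s_p=1$. For small $E$ we have $Rs_0>r_1$.

Impose Dirichlet conditions at the points $Rs_i$. On $(Rs_{i-1},Rs_i)$, replace $\Lambda$ by its value at the right endpoint, which increases \eqref{eq:1d}. Counting sine functions, we get
\[
\cN(E)\ge\frac{R\sqrt E}\pi\sum_{i=1}^p(s_i-s_{i-1})\big(s_i^{-2/\alpha}-1\big)^{1/2}-p .
\]
Here $R\sqrt E=(\omega_1/\beta)^\alpha E^{(1-\alpha)/2}\to\infty$, and $(\omega_1/\beta)^\alpha$ can be made arbitrarily close to $k2^{-\alpha}$. The sum can be made arbitrarily close to
\[
\int_0^1(s^{-2/\alpha}-1)^{1/2}ds=\frac\alpha2\,\mathsf B\Big(\frac32,\frac{\alpha-1}2\Big).
\]
This proves the second claim of (ii).\qed

\section{Proof of Theorem~\ref{thm:finite}}

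\subsection{Radial functions on an end}
Fix an end and drop the subscript $j$. Write $z=e^{t+i\phi}$ and consider the cylinder $t\ge t_0$. In this section $o(1)$ refers to $t_0\to\infty$. Put
\[
P=|\nu_t|^2+|\nu_\phi|^2,\qquad\mu(s)=\int_{\{t>s\}}|A|^2,\qquad V=\frac{(\kappa_1-\kappa_2)^2}4=\frac{|A|^2}4-\frac K2 .
\]
Then $|A|^2d\Sg=P\,dt\,d\phi$ and $0\le V\le|A|^2/2$. By \eqref{eq:ends}, we have $P\le Ce^{2mt}$ and $\ln d=mt+O(1)$. In particular, the lower and upper limits of $t\mu(t)$ are $\tau^-/m$ and $\tau^+/m$.

For $\xi\in\Lip_0([t_0,\infty))$, possibly non-zero at $t_0$, set
\[
D_0=\int\xi'^2\,dt,\qquad I_0=\int|A|^2\xi^2\,d\Sg=\int|\mu'|\,\xi^2\,dt .
\]
The Dirichlet integral of $\xi$ over the cylinder is $2\pi D_0$. We claim that
\begin{equation}\label{eq:radial}
\int V\xi^2\,d\Sg=\frac{I_0}4+o(1)(I_0+D_0)+O(\xi(t_0)^2).
\end{equation}

To prove this, let $\Gamma(s)=\int_{\{t>s\}}K$. Then $|\Gamma|\le\mu/2\le2\pi$ if $t_0$ is large. The Gauss image of $\{t=s\}$ has length at most $(2\pi|\mu'(s)|)^{1/2}$. Apply Lemma~\ref{lem:iso} to $\{s\le t\le s'\}$, and let $s'\to\infty$ along a sequence with $\mu'(s')\to0$. This gives
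\[
2\pi|\Gamma|\le\Pi(\Gamma)^2\le2\pi|\mu'|,\qquad\text{hence}\qquad\Gamma^2\le\tfrac12\mu(t_0)|\mu'| .
\]
Now \eqref{eq:radial} follows from $\int K\xi^2\,d\Sg=\Gamma(t_0)\xi(t_0)^2+2\int\Gamma\xi\xi'\,dt$.

We also need a form of Hardy's inequality. Let $p\ge0$ satisfy $\int_t^\infty p\le c/t$ for $t\ge t_0$. Integrate by parts and use $\|\xi/t\|_2\le2\sqrt{D_0}+t_0^{-1/2}|\xi(t_0)|$. For every $\eps>0$ we get
\begin{equation}\label{eq:hardy}
\int p\,\xi^2\,dt\le(4c+\eps)D_0+C_{c,\eps}\,\xi(t_0)^2 .
\end{equation}

\subsection{Finiteness}
Fix a small $\eps>0$. Decompose a function $\vp\in\Lip_0(\{t\ge t_0\})$ as $\vp=\xi(t)+\vp^\perp$, where $\vp^\perp$ has zero mean on every circle. By \eqref{eq:radial} and \eqref{eq:hardy}, for large $t_0$,
\begin{equation}\label{eq:rad2}
\int V\xi^2\,d\Sg\le\Big(\frac{\tau^+}{2\pi m}+\eps\Big)\|\nb\xi\|^2+C\xi(t_0)^2 .
\end{equation}

Next consider $Z=\{s<t<s+1\}$ with $s\ge t_0$ and the flat metric. Put $q=ms$ and $\delta=\tau^+-\tau^-+\eps$. For large $t_0$ we have $\|P\|_{L^1(Z)}=\mu(s)-\mu(s+1)\le\delta/q$. Therefore
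\[
\|P\|_{L^{q/(q-1)}(Z)}\le\big(Ce^{2m(s+1)}\big)^{1/q}(\delta/q)^{1-1/q}=(e^2+o(1))\,\delta/q .
\]
The two-dimensional Sobolev--Poincar\'e inequality bounds $\|\vp^\perp\|^2_{L^{2q}(Z)}$ by a universal multiple of $q\|\nb\vp^\perp\|^2_{L^2(Z)}$. Using H\"older's inequality and summing over $s=t_0,t_0+1,\dots$, we find a universal constant $C_1$ with
\begin{equation}\label{eq:nonrad}
\int V(\vp^\perp)^2\,d\Sg\le C_1\delta\,\|\nb\vp^\perp\|^2 .
\end{equation}
Since $\|\nb\vp\|^2=\|\nb\xi\|^2+\|\nb\vp^\perp\|^2$, estimates \eqref{eq:rad2} and \eqref{eq:nonrad} give
\begin{equation}\label{eq:end}
\|V^{1/2}\vp\|\le\Big(\frac{\tau^+}{2\pi m}+\eps+C_1\delta\Big)^{1/2}\|\nb\vp\|+C|\xi(t_0)| .
\end{equation}
Set $C_0=2\pi C_1$. Under the hypothesis of (i), the bracket is less than $1$ for small $\eps$.

We return to \eqref{eq:form}, with $\psi\in C_0^\infty(\cP)$ and $E=0$. Since $J_u^2-4KJ=4V$, completing the square gives
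\[
Jf_u^2+J_uff_u+Kf^2\ge-Vf^2/J .
\]
Over the ends, the integrand of \eqref{eq:form} is therefore at least
\[
\chi^2\big((1-o(1))|\nb f|^2-(1+o(1))Vf^2\big).
\]
Let $\Sg_0$ be the compact surface left after cutting every end at a large $t_0$. Applying \eqref{eq:end} to $f(\cdot,u)$ for each $u$, we obtain
\[
\sQ_0[\psi]\ge\int_{\Sg_0\times(-1,1)}\big(|\nb\psi|^2-E_\infty\psi^2\big)-C\int_{\partial\Sg_0\times(-1,1)}\psi^2 ,
\]
where the gradient and the measures are those of $\cP$. The right-hand side is the form of a Dirichlet--Robin problem on a relatively compact Lipschitz domain. It has finite index, which proves (i).

\subsection{Infiniteness}
Work on the end specified in (ii). Use Lemma~\ref{lem:trial}\,(ii) with $\eta=H/2$ and $\vp=\xi(t)$, where $\xi(t_0)=0$. Then
\[
K-H\eta+(1+\eps)\eta^2\le-V+\tfrac\eps2|A|^2 .
\]
The assumption on $\nb H$ and \eqref{eq:hardy} give $\int|\nb H|^2\xi^2\,d\Sg=o(1)D_0$. By \eqref{eq:radial}, for large $t_0$,
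\[
\sQ_0[\psi]\le2\pi(1+2\eps)\int\big(\xi'^2-p\,\xi^2\big)dt,\qquad p:=\frac{1-4\eps}{8\pi(1+2\eps)}\,|\mu'| .
\]
Hille's theorem~\cite{Hil48} states that the equation $\xi''+p\xi=0$ with $p\ge0$ is oscillatory if
\[
\liminf_{t\to\infty}t\int_t^\infty p>\frac14\qquad\text{or}\qquad\limsup_{t\to\infty}t\int_t^\infty p>1 .
\]
For small $\eps$, these conditions follow from $\tau^->2\pi m$ and from $\tau^+>8\pi m$, respectively. So the one-dimensional form is negative on infinitely many functions with disjoint supports, and $\cN(0)=\infty$.\qed

\section{Discussion}
The proof of Theorem~\ref{thm:count} gives a large constant $C$, and the optimal one is unknown to us. We expect that part (ii) has a version for infinite topology.

Theorem~\ref{thm:finite} does not decide the borderline case $\tau_j=2\pi m_j$. It also leaves a gap when $\tau_j^-$ and $\tau_j^+$ differ. If the assumption on $\nb H$ is dropped, the curvature may oscillate at the scale of the width. We expect the threshold to involve a smoothed curvature density in that case.

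It is natural to ask whether equality in Theorem~\ref{thm:rate} forces the surface to be asymptotically rotationally symmetric in an averaged sense. One may also look for analogous results for attractive $\delta$-interactions supported on $\Sg$. Lemma~\ref{lem:gauss} and Proposition~\ref{prop:index} concern only the surface, so for the lower bounds the missing step is a substitute for Lemma~\ref{lem:trial}.

\appendix
\section{Properties of the smoothed Gauss map}\label{app}
Solve $n-\ell^2\Delta n=\nu$ with zero boundary values on an exhaustion of $\Sg$. The maximum principle, applied to the scalar product with each unit vector, gives $|n|\le1$. A subsequence converges to a smooth solution on $\Sg$. Since $K\ge-1$, the Omori--Yau maximum principle shows that the bounded solution is unique.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
(i) Near each point, $\Sg$ is a graph over a disc of universal radius, with universally bounded $C^2$ norm. Interior $W^{2,p}$ estimates bound $n$ in $C^{1,1/2}$ in terms of $\ell$.

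Suppose that $\Sg$ is asymptotically planar, and take points tending to infinity. The graphs around them extend over larger and larger discs. A subsequence converges in $C^2_{\rm loc}$ to a plane with normal $\nu_\infty$. Along a further subsequence, $n$ converges in $C^1_{\rm loc}$ to a bounded solution of $n-\ell^2\Delta n=\nu_\infty$ on that plane. This solution is the constant $\nu_\infty$. Hence $w\to0$ and $\nb n\to0$.

(ii) Write $n=X+s\nu$ with $X$ tangential. Then $|X|\le|w|$, $s\le1$ and $\Theta=\nb X+sA$. By the Codazzi equation, the tensor $H-A$ is divergence-free. Thus
\[
H\dv n-\langle\nb\nu,\nb n\rangle=\langle H-A,\Theta\rangle=\dv\big((H-A)X\big)+2sK .
\]
The equation $\Delta n=\ell^{-2}w$ gives
\[
\langle\nb\nu,\nb n\rangle=e-\dv(w\cdot\nb n),\qquad1-s=\ell^2\big(e-\dv(n\cdot\nb n)\big).
\]
It follows that
\[
H\dv n-2K-e=\dv\big((H-A)X-w\cdot\nb n\big)-2(1-s)K .
\]
The vector field under the divergence has norm at most $(\kappa\ell+\delta)\sqrt e$. Moreover, since $1-s\ge0$,
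\[
\int(1-s)|K|\vp^2\le\kappa^2\int(1-s)\vp^2\le\kappa^2\ell^2\big(I+2\sqrt{ID}\big).
\]
Integration against $\vp^2$ now gives \eqref{eq:gain}.

Next, integrate Bochner's formula
\[
|\nb^2n|^2=\tfrac12\Delta|\nb n|^2-\langle\nb n,\nb\Delta n\rangle-K|\nb n|^2
\]
against $\vp^2$. Integration by parts and Young's inequality yield
\[
\int|\nb^2n|^2\vp^2\le\frac12\int|\nb^2n|^2\vp^2+2\int|\Delta n|^2\vp^2+3\delta_1^2D+\kappa^2I .
\]
We have $|\Delta n|^2\le\ell^{-2}e$. Also $\dv n=\langle\nb x,\nb n\rangle$, where $x$ is the position vector, so $|\nb\dv n|\le\sqrt2|\nb^2n|+\kappa|\nb n|$. These bounds give \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:compare}]
Here $\ell=\frac12$. If $\int|A|^2<\infty$, minimize
\[
\int\big(|\nb(\nu+w)|^2+\ell^{-2}|w|^2\big)\qquad\text{over }w\in H^1(\Sg;\R^3).
\]
Projection onto the unit ball shows that the minimizer satisfies $|\nu+w|\le1$. So $\nu+w=n$ by uniqueness. Comparison with $w=0$ gives the first inequality.

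For the second, let $\vp=\min\{1,(r+1-d)_+\}$. Using $\Delta\nu=\nb H-|A|^2\nu$, we get
\begin{align*}
\int|A|^2\vp^2&=\int\langle\nb\nu,\nb n\rangle\vp^2+\int w\cdot\big(\vp^2\Delta\nu+2\vp A\nb\vp\big)\\
&\le C\,\cT(B_{r+1})^{1/2}\big(\|\vp A\|_2+\|\vp\nb H\|_2\big).
\end{align*}
Young's inequality completes the proof.
\end{proof}

\end{document}
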